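\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\PROP}{\mathrm{PROP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Maximin Shares for Goods and Chores:\\ A Sublinear Total Subsidy Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing $m$ indivisible items among $n$ agents with additive utilities, where the same item may benefit one agent and burden another.
An allocation giving everyone her maximin share need not exist, but any shortfall can be covered with money.
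When item values lie in $[-1,1]$, the best previous bound on the total payment was linear in $n$, even for goods alone.
We prove that $O(\sqrt n\log^4 n)$ dollars always suffice, regardless of the number of items and the sizes of the shares.
The average payment therefore tends to zero, which is impossible for proportionality or envy-freeness.
The allocation and the payments can be found in expected polynomial time, without computing any maximin share.
\end{abstract}

\section{Introduction}

A person taking part in a division would like to know in advance how much she can count on.
For indivisible items, the most studied answer is the \emph{maximin share} (MMS) of \citet{Budish11}.
It is the utility she can secure by splitting the items into $n$ bundles and keeping the worst one.

These shares cannot always be met simultaneously~\citep{KPW18}.
For goods, one usually responds by promising a fraction of the share.
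That response is unavailable when assets and liabilities are divided together, since no positive fraction can then be guaranteed~\citep{KMT21}.

Another response is to keep the share and pay for the shortfall.
In the \emph{subsidy} model~\citep{HS19}, each item has absolute value at most one dollar, and an outside party makes non-negative payments.
The worst-case total payment is $n-1$ for envy-freeness~\citep{BDNSV20,LMS26} and about $n/4$ for proportionality~\citep{WZZ23,WXZ25b}.
Both bounds hold for mixed goods and chores, and both are tight already for goods.

Much less is known for maximin shares.
\citet{WXZ25a} showed that a small subsidy is enough for three agents.
For chores alone, a sublinear bound follows from the recent work of \citet{LWZ26}.
For goods, and for mixed goods and chores, we know of no bound of smaller order than the linear one inherited from proportionality.
We therefore ask:
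\begin{quote}\itshape
With additive utilities and item values in $[-1,1]$, can all $n$ agents always be given their maximin shares with a total subsidy of $o(n)$?
\end{quote}

\subsection{Our Results}

The answer is yes.
An \emph{outcome} is a partition $(A_1,\dots,A_n)$ of all the items together with payments $p_1,\dots,p_n\ge0$.

\begin{theorem}\label{thm:main}
Consider $n\ge2$ agents with additive utilities and arbitrary item values in $[-1,1]$.
There is an outcome such that
\[
u_i(A_i)+p_i\ge\MMS_i\quad\text{for every agent }i,
\qquad\text{and}\qquad
\sum_i p_i=O(\sqrt n\log^4n).
\]
A randomized algorithm finds such an outcome in expected polynomial time.
\end{theorem}

The hidden constant is absolute.
Thus maximin shares are polynomially cheaper to subsidize than proportional shares.
We do not claim that the exponent $1/2$ is optimal.

\subsection{Technical Challenges and Overview}

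The difficulty is that a share can be arbitrarily large compared with one item.
An error of any fixed fraction of the shares may cost an unbounded amount, and so may abandoning a single agent.
We need an average error much smaller than one dollar, for bundles of any size.

We use two ideas that have analogues in the proof of the one-dollar theorem of \citet{LMS26}.
The first is \emph{telescoping}: errors are charged to successive drops in an agent's item values, and these drops have bounded sum however many items there are.
The second is to \emph{cancel} positive against negative contributions so that the value of a growing bundle stays bounded, as in their meta-goods (which build on \citealp{ALMS26}).
Used directly, these ideas cost a constant per agent.
To do better, we look at \emph{where} each agent's drops occur.

If her small drops are widely spread at every scale, we call her \emph{tunable}.
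Swapping items of similar value then adjusts her utility almost continuously.
A discrete form of the moving knife of \citet{DS61} gives such agents nearly their proportional shares.

Otherwise we call her \emph{coarse}, and her sorted values are close to a step function with few steps.
She may be unable to get close to her proportional share, but she loses little when her items are shifted within a step.
We round a linear program over maximin bundles by grouping items, as \citet{KK82} do for bin packing, and we absorb the rounding errors by such shifts.
This leaves a dependence on $\log m$.
We remove it by using cancellation to exchange tiny slices between maximin bundles.

\subsection{Additional Related Work}

\paragraph{Subsidies}
\citet{GSW26} give tight subsidy bounds for weighted proportionality with mixed goods and chores.
\citet{DlTS26} bound the subsidy needed for envy-freeness beyond additive utilities.

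\paragraph{Disposing of Chores}
\citet{MW26} and \citet{LWZ26} obtain exact maximin shares for chores by discarding some of them.
The latter discard only sublinearly many.
Assigning each discarded chore together with one dollar gives the sublinear subsidy mentioned above.
This is the closest earlier result, and we claim no improvement on it for instances with only chores.

\paragraph{Maximin Shares with Many Agents}
\citet{EG26} give share guarantees for almost all agents, and \citet{FG26} study multiplicative approximations for large $n$.
Guarantees of these kinds allow a shortfall that grows with the shares, so they do not by themselves bound the subsidy in terms of $n$.

\section{Preliminaries}

Write $[s]=\{1,\dots,s\}$ and $x_+=\max\{x,0\}$.
For integers $y\le y'$, let $(y,y']=\{y+1,\dots,y'\}$.
The agents are $N=[n]$ and the items form a set $M$ of size $m$.
Agent $i$ has an additive utility $u_i$ with $u_i(g)\in[-1,1]$ for every item $g$.
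Her proportional and maximin shares are
\[
\PROP_i=\frac{u_i(M)}n,
\qquad
\MMS_i=\max_{(B_1,\dots,B_n)}\ \min_{c\in[n]}u_i(B_c),
\]
where the maximum is over partitions of $M$ into $n$ possibly empty bundles.
Clearly $\MMS_i\le\PROP_i$.

\subsection{Ranks and Claims}

Let $v_i(1)\ge\dots\ge v_i(m)$ be the item values of agent $i$ in sorted order.
We call $1,\dots,m$ \emph{ranks}.
For $1\le j<m$, her \emph{drop} at $j$ is $\delta_i(j)=v_i(j)-v_i(j+1)\ge0$.
Her drops sum to at most $2$.

A \emph{claim} is a non-decreasing function $a\colon\{0,\dots,m\}\to\mathbb R$ with $a(0)=0$.
It requests the amount $a(j)-a(j-1)$ of rank $j$.
We identify a multiset of ranks with the corresponding integer-valued claim.
The value of a claim is
\begin{equation}\label{eq:value}
v_i(a)=\sum_{j=1}^m\bigl(a(j)-a(j-1)\bigr)v_i(j)
=\sum_{j<m}\delta_i(j)\,a(j)+v_i(m)\,a(m).
\end{equation}
The next lemma is a form of the reduction to ordered instances of \citet{BL16}.

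\begin{lemma}\label{lem:realize}
Let $a_1,\dots,a_n$ be integer-valued claims with $\sum_ia_i(j)\le j$ for all $j$.
Then there is a partition $(A_1,\dots,A_n)$ of $M$ with
\[
\sum_i\bigl(v_i(a_i)-u_i(A_i)\bigr)_+\le m-\sum_ia_i(m).
\]
\end{lemma}

\begin{proof}
Sort all unit requests by rank.
By hypothesis, the $t$-th request has rank at least $t$.
Serve the requests in this order, letting the requesting agent $i$ take her favorite remaining item.
It is worth at least $v_i(t)$, and hence at least the value of the requested rank.
Assign the remaining $m-\sum_ia_i(m)$ items arbitrarily.
Each lowers one utility by at most $1$.
\end{proof}

\subsection{Cut Sets and Dispersion}

A \emph{cut set} is a set $Y\subseteq\{0,\dots,m\}$ containing $0$ and $m$.
Its \emph{segments} are the intervals $(y,y']$ between consecutive elements of $Y$.
Let $d_Y(j)=\min_{y\in Y}|j-y|$.
The \emph{depth} of a rank $j$ in the segment $(y,y']$ is $\rho_Y(j)=\min\{j-y,\,y'-j+1\}$.

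\begin{definition}[Dispersion]
The \emph{dispersion} of agent $i$ with respect to $Y$ is
\[
\sigma_i(Y)=\frac1n\sum_{j<m}\delta_i(j)\,d_Y(j).
\]
\end{definition}

Adding points to $Y$ cannot increase $d_Y$, $\rho_Y$, or $\sigma_i(Y)$.

\section{Structural Properties of Claims}\label{sec:structure}

This section collects the facts that concern one agent at a time.

\subsection{Telescoping and Cancellation}

Equation~\eqref{eq:value} immediately gives the following.

\begin{observation}\label{obs:telescope}
Any two claims $a,b$ satisfy $|v_i(a)-v_i(b)|\le3\max_j|a(j)-b(j)|$.
In particular, if a set $B$ of ranks is dealt cyclically, in increasing order, into $Q$ parts, then each part has value within $3$ of $v_i(B)/Q$.
\end{observation}

Dealing $[m]$ into $n$ parts and applying Lemma~\ref{lem:realize} shows that a total subsidy of $3n$ suffices.
\emph{From now on we assume that $n$ exceeds a sufficiently large absolute constant.}

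The cancellation step is a one-dimensional Steinitz ordering followed by the pigeonhole principle; compare \citet{EW20}.

\begin{lemma}\label{lem:cancel}
If $x_1,\dots,x_H$ and their sum all lie in $[-9,9]$, then some non-empty subfamily has a sum of absolute value at most $18/H$.
\end{lemma}

\begin{proof}
Add the terms one at a time.
Choose a non-positive term when the current sum is non-negative, and a positive term otherwise.
If no term of the required sign remains, the sums from then on move monotonically to the total.
So all $H+1$ partial sums lie in $[-9,9]$, and two of them differ by at most $18/H$.
Take the terms between these two.
\end{proof}

\subsection{Lotteries over Maximin Bundles}

We work with lotteries rather than partitions, in the spirit of the AnyPrice share~\citep{BEF21}, because suitable lotteries can be computed efficiently.

\begin{lemma}\label{lem:target}
For each agent $i$, there are a target $t_i\ge\MMS_i$ and a random set $B\subseteq[m]$ such that $\Pr[j\in B]=1/n$ for all $j$, and $t_i-1/n\le v_i(B)\le t_i+2$ always.
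\end{lemma}

\begin{proof}
Among the maximin partitions of the ranks, take one minimizing the sum of squared bundle values.
Suppose that $v_i(B_c)>v_i(B_d)+1$.
Then $B_c$ contains a positive item or $B_d$ contains a negative item.
Moving that item to the other bundle lowers the sum of squares without lowering the minimum, a contradiction.
Hence all bundle values lie in $[\MMS_i,\MMS_i+1]$.
Take $t_i=\MMS_i$ and a uniformly random bundle.
\end{proof}

Fix any targets and lotteries as in Lemma~\ref{lem:target}.
A long segment contains ranks of many different orders of depth.
The next proposition makes the agent's requests uniform on all but $O(\log n)$ of these orders.

\begin{proposition}\label{prop:ramps}
Let $Y$ be a cut set with $|Y|\le n$ and $\sigma_i(Y)\le n$.
There are at most $2|Y|$ fixed disjoint intervals of ranks, called \emph{ramps}, and a finitely supported random claim $b$, with the following properties.
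\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\E\,b(j)=j/n$ for all $j$.
\item $\E\,(t_i-v_i(b))_+\le8/n$.
\item $b(j)$ is an integer whenever $d_Y(j)\le3n^3$.
\item On each ramp, $b$ requests the same amount of every rank. We call this amount its \emph{density} on the ramp.
\item The sum of $1/\rho_Y(j)$ over all ranks $j$ outside the ramps is $O(|Y|\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $i$.
Call a segment $(y,y']$ \emph{long} if its length $W$ exceeds $n^{15}$.
In a long segment, put $w=\lfloor W/n^{11}\rfloor$ and take the two ramps
\[
(y+3n^3,\ y+w]\qquad\text{and}\qquad(y'-w,\ y'-3n^3].
\]
Its \emph{core} $C$ consists of the $\lceil W/n^2\rceil$ middle ranks.
A rank outside the ramps has depth at most $n^{15}$, or lies in a long segment and has depth between $w$ and $W$.
Each depth occurs at most twice in a segment, so harmonic sums give (P5).

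\medskip\noindent\textbf{Forming a tuple of bundles.}
Let $\mathcal L$ be the law of the random set $B$, and let $r=4n^2$.
For each core $C$ we have $\E|B\cap C|=|C|/n$.
Thus the event $|B\cap C|\ge|C|/(2n)$ has probability at least $1/(2n)$.
Let $\mathcal L_C$ be $\mathcal L$ conditioned on this event, so that $\mathcal L_C\le2n\mathcal L$ pointwise.

There are $g\le n$ cores, so $(r\mathcal L-\sum_C\mathcal L_C)/(r-g)$ is a probability law.
Take $r-g$ copies of it together with the $g$ laws $\mathcal L_C$, and couple them into a random tuple $(B_1,\dots,B_r)$.
A uniformly chosen member of the tuple has law $\mathcal L$.
Moreover, for every core $C$, some member always contains at least $|C|/(2n)$ of its ranks.

\medskip\noindent\textbf{Exchanging slices.}
Fix a realization of the tuple.
Put $H=18nr$ and $Q=rH=288n^5$.
Deal each $B_c$ cyclically into $Q$ \emph{slices}.
Let \emph{packet} $(c,d)$ consist of the $H$ slices of $B_c$ whose index is congruent to $d$ modulo $r$.
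The packets of $B_c$ themselves form a cyclic deal into $r$ parts.

For $c<d$, pair the slices of packet $(c,d)$ with those of packet $(d,c)$, and consider the $H$ differences in value.
Since $|v(B_c)-v(B_d)|\le3$, Observation~\ref{obs:telescope} shows that these differences and their sum lie in $[-9,9]$.
By Lemma~\ref{lem:cancel}, we can exchange a non-empty family of paired slices while changing each of the two bundle values by at most $1/(nr)$.
Do this for all $c<d$.
Different exchanges use different packets.

The members are now multisets with multiplicities at most $r$.
Their multiset union is unchanged, and each has value at least $t-2/n$.
Each contains a slice of every original member, including itself, because packet $(c,c)$ never moves.
Therefore each member has at least
\begin{equation}\label{eq:core}
\frac{|C|}{2nQ}-1\ \ge\ \frac{W}{576n^8}-1\ \ge\ 2rw
\end{equation}
elements in the core $C$ of every long segment.
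Let $\beta_j$ be the multiplicity of rank $j$ in a uniformly chosen member.
Over all the random choices, $\E\beta_j=1/n$.

\medskip\noindent\textbf{Leveling the ramps.}
Consider a long segment, and let $\bar v$ be the average value on its core $C$.
On each of its two ramps $R$, the differences $v(j)-\bar v$ are all non-negative or all non-positive.
Set
\[
\alpha_R=\frac{\sum_{j\in R}\beta_j\,(v(j)-\bar v)}{\sum_{j\in R}(v(j)-\bar v)},
\]
or $\alpha_R=1/n$ if the denominator is zero.
Then $0\le\alpha_R\le r$ and $\E\alpha_R=1/n$.

Let $b$ request $\alpha_R$ of each rank in $R$.
Let it request equal amounts of the ranks in $C$, chosen so that the total over the core and the two ramps is unchanged.
These amounts are non-negative by~\eqref{eq:core}, and their expectation is $1/n$.
At all ranks outside the ramps and cores, let $b$ request $\beta_j$.
Properties (P1), (P3), and (P4) follow.

The total amount on the core and the two ramps is preserved, and so is the contribution of $v-\bar v$ on each ramp.
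The value therefore changes by exactly $-\sum_{j\in C}\beta_j(v(j)-\bar v)$.
Every drop inside $C$ is at distance at least $W/3$ from $Y$.
So the expected absolute change is at most
\[
\frac{|C|}n\cdot\frac3W\sum_{y<j<y'}\delta(j)d_Y(j)
\ \le\ \frac6{n^3}\sum_{y<j<y'}\delta(j)d_Y(j).
\]
Over all segments this is at most $6\sigma(Y)/n^2\le6/n$, which proves (P2).
\end{proof}

\section{Proof of the Main Result}

We split the agents into $O(\log n)$ groups.
A group of $k$ agents will receive claims on roughly a $k/n$ fraction of every initial interval of ranks.
Running times are discussed in Section~\ref{sec:poly}.

\subsection{Initial Classification of Agents}

We use the parameters
\[
S=2\Bigl\lceil\tfrac14\log_2n\Bigr\rceil,\qquad
T=nS,\qquad
L=\lceil\log_2T\rceil+2,\qquad
P=2(L+1),
\]
\[
K=384\,PS\lceil\ln n\rceil,\qquad
\Delta=c_0\lceil\log_2n\rceil^2,\qquad
\tau_s=6\Delta\,2^{-s}\quad(0\le s\le S).
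\]
Here $c_0$ is an absolute positive integer fixed in Lemma~\ref{lem:balance}.
Note that $K=O(\log^3n)$ and $\tau_S=\Theta(\log^2n/\sqrt n)$.

For $s\in[S]$, the \emph{$s$-bins} of agent $i$ are the maximal intervals of ranks on which $\lfloor v_i(j)/\tau_s\rfloor$ is constant.
They are the segments of a cut set $Y_{i,s}$ with $|Y_{i,s}|\le2/\tau_s+3$.

\begin{definition}
Agent $i$ is \emph{tunable} if $\sigma_i(Y_{i,s})\ge K\tau_s$ for all $s\in[S]$.
Otherwise she is \emph{$s$-coarse}, where $s$ is the first index at which the inequality fails.
\end{definition}

\subsection{Case I: Tunable Agents}

We first divide the ranks into $T$ \emph{kits}.
The kits should be representative of all ranks, and each should offer many small swaps.

\paragraph{Constructing the Kits}
Label the $P$ residue classes of integers modulo $P$ by the pairs $(\lambda,o)$ with $\lambda\in\{1,2,4,\dots,2^L\}$ and $o\in\{0,1\}$.
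Within a class, give the integer $j$ the index $x=\lfloor j/P\rfloor$.
In class $(\lambda,o)$, pair index $x$ with index $x+\lambda$ whenever $\lfloor x/\lambda\rfloor\equiv o\pmod2$.
We call these the \emph{first} and \emph{second members} of the pair.
Every integer belongs to exactly one pair.

Order the pairs of each class by their first members, and split them into \emph{rounds} of $T$ consecutive pairs.
Fix a permutation $\pi$ of $[T]$.
Independently for each round, draw $\xi\in[T]$ uniformly, and put the $p$-th pair of the round into kit $\pi(p)+\xi$, reduced modulo $T$ to an element of $[T]$.
Finally, delete all integers outside $[m]$.

Let $U(z,z')$ consist of the first members in kits $1,\dots,z$ and the second members in kits $1,\dots,z'$.
The following routine estimate is proved in Appendix~\ref{app:balance}.

\begin{lemma}\label{lem:balance}
For a suitable permutation $\pi$ and absolute constant $c_0$, every realization of the kits satisfies
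\[
\Bigl|\,|U(z,z')\cap[j]|-\frac{z+z'}{2T}\,j\,\Bigr|\le\Delta
\]
for all $j\le m$ and all $0\le z'\le z\le T$ with $z-z'\le S$.
\end{lemma}

Fix a kit, an agent $i$, and a scale $s\in[S]$.
If $(y,y']$ is an $s$-bin and $y<j<y'$, let $\kappa(j)$ be the smaller of two counts: the first members of the kit in $(y,j]$, and its second members in $(j,y']$.
Put $\kappa(j)=0$ for $j\in Y_{i,s}$.
The \emph{$(i,s)$-capacity} of the kit is $\sum_{j<m}\delta_i(j)\kappa(j)$.

\begin{lemma}\label{lem:capacity}
With probability at least $1-1/n$, every kit has $(i,s)$-capacity at least $\tau_s$ for every tunable agent $i$ and every $s\in[S]$.
\end{lemma}

\begin{proof}
Fix the kit, $i$, and $s$, and write $d=d_{Y_{i,s}}$ and $\tau=\tau_s$.
We have $\sum_j\delta_i(j)d(j)\ge nK\tau$.
The indices with $d(j)<2P$ contribute at most $4P\le nK\tau/3$.
So at least $nK\tau/3$ comes from one of the following two ranges.

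\medskip\noindent\textbf{Range $d(j)\ge8PT$.}
The rounds of class $(1,0)$ lie in consecutive windows of $2PT$ integers, and each round gives one pair to the kit.
On each side of $j$, the bin contains at least $d(j)/(2PT)-2\ge d(j)/(4PT)$ whole windows.
Hence $\kappa(j)\ge d(j)/(4PT)$.
If this range contributes at least $nK\tau/3$, the capacity is at least $K\tau/(12PS)\ge\tau$.

\medskip\noindent\textbf{Range $2P\le d(j)<8PT$.}
Let $V$ be the sum of $v_i(\text{first member})-v_i(\text{second member})$ over the pairs of the kit that lie within a single bin.
At most $\kappa(j)$ such pairs have their first member at or before $j$ and their second member after $j$.
Telescoping each difference shows that the capacity is at least $V$.

For $j$ in this range, choose $\lambda\in\{2,4,\dots,2^L\}$ with $d(j)/(2P)<\lambda\le d(j)/P$, and let $x_0=\lfloor j/P\rfloor$.
Each index $x$ with $x_0-\lambda<x<x_0$ is a first member in exactly one of the classes $(\lambda,0)$ and $(\lambda,1)$.
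That pair has one member in $(j-P\lambda,j]$ and the other in $(j,j+P\lambda]$, so it lies within the bin.
There are $\lambda-1\ge d(j)/(4P)$ such pairs, and each enters the kit with probability $1/T$.
If this range contributes at least $nK\tau/3$, then
\[
\E V\ge\frac{K\tau}{12PS}\ge32\,\tau\ln n.
\]
The variable $V$ is a sum of independent variables in $[0,\tau]$, one for each round.
The Chernoff bound gives $\Pr[V<\E V/2]\le\exp(-\E V/(8\tau))\le n^{-4}$.

A union bound over the at most $nTS\le n^3$ choices of kit, agent, and scale finishes the proof.
\end{proof}

\begin{proposition}\label{prop:tunable}
Suppose there are $k\ge1$ tunable agents.
They can be given disjoint sets $B_i$ of ranks with union $U(Sk,Sk)$ such that
\[
\sum_i\bigl(\PROP_i-v_i(B_i)\bigr)_+\le3\Delta+k\tau_S.
\]
\end{proposition}

\begin{proof}
Fix kits as in Lemma~\ref{lem:capacity}.
We build sets $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_k$, and at step $t$ we give $U_t\setminus U_{t-1}$ to an agent who is still waiting.
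The \emph{surplus} of agent $i$ for a set $U$ at step $t$ is
\[
v_i(U)-t\,\PROP_i+3\Delta.
\]

\noindent\textbf{Tuning.}
At a step $t<k$, start from $U=U(St+S/2,\,St-S/2)$.
By Lemma~\ref{lem:balance} and Observation~\ref{obs:telescope}, all surpluses lie in $[0,6\Delta]=[0,\tau_0]$.

We run stages $s=1,\dots,S$.
Stage $s$ works in kit $St-S/2+s$, of which $U$ initially contains exactly the first members.
A \emph{swap} replaces a rank of this kit that is in $U$ by a larger rank of this kit that is not in $U$.
We make swaps for as long as there is one after which some waiting agent still has non-negative surplus.
Swaps increase the sum of the ranks in $U$, so the stage ends.
They never increase a surplus.

We show by induction that, after stage $s$, every waiting agent has surplus at most $\tau_s$.
Suppose that agent $i$ has more.
A swap within one of her $s$-bins would cost her less than $\tau_s$, so no such swap exists.

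Let $e(j)$ be the decrease in $|U\cap[j]|$ during the stage.
Then $e\ge0$ and $e(m)=0$.
Consider one of her $s$-bins $(y,y']$ and an index $y<j<y'$.
As no swap exists within the bin, at least one of the following holds.
\begin{itemize}
\item No rank of the kit in $(y,j]$ is in $U$. Then $e(j)-e(y)$ is the number of first members of the kit in $(y,j]$.
\item Every rank of the kit in $(j,y']$ is in $U$. Then $e(j)-e(y')$ is the number of second members of the kit in $(j,y']$.
\end{itemize}
In both cases $e(j)\ge\kappa(j)$.
By~\eqref{eq:value}, her surplus fell by at least the capacity, which is at least $\tau_s$.
It started at no more than $\tau_{s-1}=2\tau_s$, a contradiction.

\medskip\noindent\textbf{Assigning the bundles.}
Let $U_t$ be the set obtained after stage $S$.
Give $U_t\setminus U_{t-1}$ to a waiting agent with non-negative surplus.
At the last step, put $U_k=U(Sk,Sk)$.
The last agent has non-negative surplus for this set, again by Lemma~\ref{lem:balance}.
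The sets are nested, because for $t<k$ the set $U_t$ contains the first $St-S/2$ kits and is contained in the first $St+S/2$ kits.

An agent $i$ served at a step $t\ge2$ had surplus at most $\tau_S$ at step $t-1$, and has surplus at least $0$ at step $t$.
Her bundle is thus worth at least $\PROP_i-\tau_S$.
The agent $i$ served first receives at least $\PROP_i-3\Delta$.
\end{proof}

\subsection{Case II: Coarse Agents}

The tunable agents may overuse an initial interval by $\Delta$ ranks.
Each coarse group therefore leaves a margin of that size.

\begin{proposition}\label{prop:coarse}
Let $X$ be the set of $s$-coarse agents, and suppose $k=|X|\ge1$.
There are integer-valued claims $(a_i^*)_{i\in X}$ such that
\begin{equation}\label{eq:margin}
\sum_{i\in X}a_i^*(j)\le\Bigl(\frac{kj}n-\Delta\Bigr)_+\qquad\text{for all }j,
\end{equation}
and
\begin{equation}\label{eq:cost}
\sum_{i\in X}\bigl(t_i-v_i(a_i^*)\bigr)_++\Bigl(\frac{km}n-\sum_{i\in X}a_i^*(m)\Bigr)=O(\sqrt n\log^3n).
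\end{equation}
\end{proposition}

\begin{proof}
All sums over agents range over $X$.
Put $\tau=\tau_s$ and $q=2/\tau+3$, so that $q=O(\sqrt n)$ and $qK\tau=O(\log^5n)$.
Let $\eps$ be the largest number of the form $2^{-\ell}$, with $\ell$ an integer, that is at most
\[
\min\Bigl\{\frac16,\ \sqrt{\frac{q\lceil\log_2n\rceil}{nK\tau}}\Bigr\}.
\]

\noindent\textbf{Common cuts.}
Scan $j=1,\dots,m-1$, starting from a cut at $0$.
Place a cut at $j$ whenever more than $k/2$ pairs $(i,y)$ with $y\in Y_{i,s}$ have been met since the previous cut, counting those at $j$.
Add a cut at $m$.
The resulting cut set $Z$ has at most $2q+2$ elements.
We call its segments \emph{regions} and write $D=d_Z$.

Agent $i$ is \emph{free} in the region $(z,z']$ if $Y_{i,s}$ has no point strictly between $z$ and $z'$.
At least $k/2$ agents are free in each region.
The free agents and the remaining agents form the two \emph{teams} of that region.

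Let $Y_i=Y_{i,s}\cup Z$ and $d_i=d_{Y_i}$.
Then $d_i=D$ on every region in which $i$ is free.
Also $|Y_i|\le3q+2\le n$ and $\sigma_i(Y_i)\le K\tau\le n$.
Apply Proposition~\ref{prop:ramps} to $Y_i$.
It gives ramps for agent $i$, and claims $b_{ic}$ with probabilities $x^0_{ic}$.

\medskip\noindent\textbf{Blocks.}
Give each rank $j$ a weight as follows.
Each agent contributes $1/\rho_Z(j)$ if $j$ is outside her ramps, and $1$ if $j$ is the first or last rank of one of her ramps.
Since $\rho_Z\ge\rho_{Y_i}$, property (P5) bounds the total weight by $O(kq\log n)$.

Split each region $(z,z']$ into two halves at $\lfloor(z+z')/2\rfloor$.
Greedily divide each half into intervals, called \emph{blocks}, each of which is a single rank or has weight at most $\eps k$.
Two consecutive blocks in the same half have total weight more than $\eps k$.
So there are $O(q\eps^{-1}\log n)$ blocks.

\medskip\noindent\textbf{The polytope.}
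Take variables $x_{ic}\ge0$ with $\sum_cx_{ic}=1$ for each $i$, and let $a_i=\sum_cx_{ic}b_{ic}$.
Each $a_i$ has constant density on each ramp of agent $i$.
A ramp \emph{spans} a block if it contains the block and neither of its end ranks lies in the block.
Any other ramp that meets the block has an end rank in it.

For each block $I$ and each team $F$ of its region, we require the following three linear functions of $x$ to take the same values as at $x^0$.
\begin{enumerate}[label=(C\arabic*)]
\item The total amount requested by $F$ in $I$.
\item The sum of the densities of agents in $F$ on their ramps that span $I$.
\item The sum of the densities of agents in $F$ on their other ramps that meet $I$, plus their requests for ranks $j\in I$ outside their ramps, each divided by $\rho_Z(j)$.
\end{enumerate}
This defines a non-empty polytope.
At $x^0$, every agent requests $1/n$ of every rank.
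Hence (C1) gives $\sum_ia_i(z)=kz/n$ for all $z\in Z$.
Also, (C3) is at most $\eps k/n$ for every block with more than one rank.

We claim that every point of the polytope satisfies
\begin{equation}\label{eq:team}
\sum_{i\in F}\bigl(a_i(j)-a_i(z)\bigr)\le\frac{|F|\,(j-z)+\eps kD(j)}n
\end{equation}
for each region $(z,z']$, each of its teams $F$, and all $z\le j\le z'$.

If $j$ is a block boundary, this follows from (C1).
Otherwise $j$ splits a block $I$ into the ranks at most $j$ and the ranks above $j$.
Let $I'$ be the first of these parts if $I$ is in the left half of the region, and the second part otherwise.
Then $|I'|\le D(j)$, and $\rho_Z\le D(j)$ on $I'$.

By (C2), the amount that $F$ requests in $I'$ through spanning ramps is the same as at $x^0$.
The rest of its request in $I'$ lies between $0$ and $D(j)$ times the value of (C3), both at $x$ and at $x^0$.
So its total request in $I'$ is within $\eps kD(j)/n$ of $|F||I'|/n$.
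Together with (C1), this proves~\eqref{eq:team}.

\medskip\noindent\textbf{Shifting the claims.}
The free agents absorb the error in~\eqref{eq:team}.
For $z\le j\le z'$, define
\[
\psi_i(j)=\begin{cases}
j-\lfloor6\eps D(j)\rfloor&\text{if $i$ is free in }(z,z'],\\
j&\text{otherwise.}
\end{cases}
\]
Since $6\eps\le1$, the map $\psi_i$ is non-decreasing.
It fixes $Z$ and satisfies $D(\psi_i(j))\le2D(j)$.
Apply~\eqref{eq:team} to the free team at $j-\lfloor6\eps D(j)\rfloor$ and to the other team at $j$.
We obtain
\begin{equation}\label{eq:shift}
\sum_ia_i(\psi_i(j))
\le\frac{kj}n-\frac k{2n}\lfloor6\eps D(j)\rfloor+\frac{3\eps kD(j)}n
\le\frac{k(j+1)}n.
\end{equation}
Now put
\[
h=\lceil\Delta n/k\rceil+1,\qquad
\varphi_i(j)=\psi_i\bigl((j-h)_+\bigr),\qquad
a_i^*(j)=\lfloor a_i(\varphi_i(j))\rfloor.
\]
The $a_i^*$ are integer-valued claims.
They vanish for $j\le h$, and for $j>h$ inequality~\eqref{eq:shift} gives~\eqref{eq:margin}.
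Thus~\eqref{eq:margin} holds at every point of the polytope.

\medskip\noindent\textbf{Choosing a vertex.}
Define the non-negative costs
\[
\ell_{ic}=\bigl(t_i-v_i(b_{ic})\bigr)_+
+\sum_{j<m}\delta_i(j)\bigl(b_{ic}(j)-b_{ic}(\varphi_i(j))\bigr)
+b_{ic}(m)-b_{ic}(\varphi_i(m)).
\]
By~\eqref{eq:value}, the sum $\sum_cx_{ic}\ell_{ic}$ bounds both $(t_i-v_i(a_i\circ\varphi_i))_+$ and $a_i(m)-a_i(\varphi_i(m))$.

Because $d_i=D$ wherever $i$ is free, we have
\[
j-\varphi_i(j)\le h+6\eps\,d_i\bigl((j-h)_+\bigr)\le2h+6\eps\,d_i(j).
\]
Properties (P1) and (P2) now give
\[
\sum_{i,c}x^0_{ic}\ell_{ic}\le\sum_i\Bigl(\frac{8+6h}n+6\eps\,\sigma_i(Y_i)\Bigr)=O(\Delta+\eps nK\tau).
\]
Choose a vertex $x$ of the polytope that minimizes $\sum_{i,c}x_{ic}\ell_{ic}$.
It has at most as many positive coordinates as there are equations.
Each agent has at least one positive coordinate, and there are six further equations per block.
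Hence all but $O(q\eps^{-1}\log n)$ agents have $a_i=b_{ic}$ for a single $c$.
Call these agents \emph{pure}.

It remains to account for the floor in the definition of $a_i^*$.
For an agent who is not pure, it lowers the value by at most $3$ and the total amount by at most $1$.

For a pure agent, suppose $d_i(j)\le n^3$.
Then $d_i(\varphi_i(j))\le2d_i(j)+2h\le3n^3$, so by (P3) the floor has no effect at $j$.
This applies in particular to $j=m$.
The drops at all other indices sum to at most $n\sigma_i(Y_i)/n^3\le1/n$.
By~\eqref{eq:value}, she loses at most $1/n$.

Altogether, the left side of~\eqref{eq:cost} is
\[
O\Bigl(\Delta+\eps nK\tau+\frac{q\log n}\eps\Bigr)
=O\Bigl(\Delta+q\log n+\sqrt{n\,qK\tau\log n}\Bigr)
=O(\sqrt n\log^3n).\qedhere
\]
\end{proof}

\subsection{Completing the Allocation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (existence)]
Take the claims of Proposition~\ref{prop:tunable} for the tunable agents, and those of Proposition~\ref{prop:coarse} for each non-empty coarse group.
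We check the hypothesis of Lemma~\ref{lem:realize} at an index $j$.

Let $k_0$ be the number of tunable agents.
Their sets are disjoint, so by Lemma~\ref{lem:balance} they request at most $\min\{j,\,k_0j/n+\Delta\}$ ranks of $[j]$.
If no coarse agent requests a rank of $[j]$, we are done.
Otherwise, by~\eqref{eq:margin}, some coarse group stays $\Delta$ below its fraction of $j$, and no coarse group exceeds its fraction.
The total is again at most $j$.

There are at most $S=O(\log n)$ coarse groups.
By~\eqref{eq:cost} and Lemma~\ref{lem:balance}, the total amount requested is at least $m-O(\sqrt n\log^4n)$.
Let $(A_1,\dots,A_n)$ be the allocation given by Lemma~\ref{lem:realize}.
Pay $(\PROP_i-u_i(A_i))_+$ to each tunable agent and $(t_i-u_i(A_i))_+$ to each coarse agent.
Every agent then has at least her maximin share.
The total payment is at most
\[
3\Delta+n\tau_S+S\cdot O(\sqrt n\log^3n)+O(\sqrt n\log^4n)=O(\sqrt n\log^4n).\qedhere
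\]
\end{proof}

\section{Polynomial-Time Computation}\label{sec:poly}

Assume that the item values are rationals given in binary.
Maximin partitions were used only in the proof of Lemma~\ref{lem:target}.
We now avoid them.

\begin{lemma}\label{lem:compute}
A target and a lottery as in Lemma~\ref{lem:target}, with support of polynomial size, can be computed in polynomial time.
\end{lemma}

\begin{proof}
Round each $v_i(j)$ up to a multiple $\tilde v(j)$ of $\gamma=1/(nm)$.
This raises the value of any set by at most $1/n$.

Build a layered graph with nodes $(j,w)$, where $0\le j\le m$ and $w$ is a multiple of $\gamma$ in $[-m,m]$.
From $(j-1,w)$, a \emph{skip} arc leads to $(j,w)$ and a \emph{take} arc leads to $(j,w+\tilde v(j))$, if that node exists.
Sets with rounded value in $[t,t+2]$ correspond to paths from $(0,0)$ to the nodes $(m,w)$ with $t\le w\le t+2$.
A lottery over such sets with all marginals $1/n$ corresponds to a unit flow that sends $1/n$ through the take arcs of each layer.
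Finding such a flow is a linear program of polynomial size.

Let $t_i$ be the largest multiple of $\gamma$ in $[-m,m]$ for which this program is feasible.
The partition in the proof of Lemma~\ref{lem:target} makes it feasible when $t$ is its smallest rounded bundle value.
Hence $t_i\ge\MMS_i$.
A path decomposition of the flow gives the lottery.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (running time)]
The classification of the agents is computed directly.

In Case~I, we draw shifts only for rounds that meet $[m]$.
We check all capacities, and redraw if one is too small.
By Lemma~\ref{lem:capacity}, the expected number of attempts is at most $2$.
Each tuning stage makes at most $m^2$ swaps.

In Proposition~\ref{prop:ramps}, start from the lottery of Lemma~\ref{lem:compute}.
Couple the $r$ laws by representing each as a partition of $[0,1]$ into intervals and using a common uniform point.
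The tuple then has support of polynomial size.
Exchanging slices and leveling take polynomial time for each realization.

The linear program in Case~II therefore has polynomial size, and an optimal vertex can be found in polynomial time.
The allocation comes from the picking sequence of Lemma~\ref{lem:realize}, and the payments use only $\PROP_i$ and $t_i$.
\end{proof}

\section{Discussion}

Maximin shares can be secured with a payment per agent that vanishes as the population grows, even when agents disagree about which items are desirable.
The exact growth of the total payment remains open.
Some subsidy is necessary, because exact maximin share allocations may fail to exist, but we know of no lower bound that tends to infinity with $n$.

In our proof, the exponent $1/2$ arises in Case~II, from balancing the number of agents left fractional against the cost of shifting.
One route to a better exponent is to arrange that the fractional agents can be tuned as well, so that each costs much less than a dollar.
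It would also be interesting to combine a sublinear total with a cap of one dollar on each payment, which our construction does not enforce.

\appendix
\section{Omitted Proofs}\label{app:balance}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We use the van der Corput sequence $y_1,y_2,\dots$ in $[0,1)$.
Its terms are distinct, and
\[
|\{p\le x:y_p<y\}|=xy\pm O(\log(x+1))
\]
uniformly over integers $x\ge1$ and $y\in[0,1]$; see \citet[Section~2.1]{Mat99}.

Let $\pi(p)$ be the position of $y_p$ in the increasing order of $y_1,\dots,y_T$.
Given $z$, choose $y$ so that exactly $z$ of these numbers lie below it.
The estimate with $x=T$ gives $y=z/T\pm O((\log T)/T)$.
Applying it again gives
\[
|\{p\le x:\pi(p)\le z\}|=xz/T\pm O(\log T)\qquad\text{for all }x\le T.
\]
By taking differences, the analogous estimate holds for any interval of indices $p$ and any cyclic interval of values $\pi(p)$.

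Any $f$ consecutive pairs of one class consist of whole rounds and at most two partial rounds.
Whatever the shifts, $fz/T\pm O(\log T)$ of them lie in kits $1,\dots,z$.

Now suppose that $[j]$ contains $f$ first members and $g$ second members of class $(\lambda,o)$.
Each of these two families belongs to consecutive pairs.
Moreover, $f+g=j/P\pm1$ and $|f-g|\le\lambda<8T$.
The contribution of this class to $|U(z,z')\cap[j]|$ is therefore
\begin{align*}
\frac{fz+gz'}T\pm O(\log T)
&=\frac{(f+g)(z+z')}{2T}+\frac{(f-g)(z-z')}{2T}\pm O(\log T)\\
&=\frac jP\cdot\frac{z+z'}{2T}\pm O(S+\log T).
\end{align*}
Summing over the $P$ classes gives an error of $O(P(S+\log T))=O(\log^2n)$.
The kits do not depend on $c_0$, so we may choose $c_0$ large enough that this error is at most $\Delta$.
\end{proof}

\end{document}
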